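\documentclass[onecolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Minimum black hole mass in the dissipative collapse of anisotropic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how pressure anisotropy limits the mass that a spherical star can radiate as it collapses. No form is assumed for the metric, the equation of state or the heat transport law. The matter has a conserved rest mass $M_0$, obeys an energy condition that excludes radial tension, and satisfies $p_t-p_r\le\kappa(\rho-p_r)$. For $\kappa\ge3/4$ and initial compactness $2m/R\le4\kappa/(1+4\kappa)$, we prove that the mass seen from infinity never falls below $M_0/(4\sqrt{1+4\kappa})$. This bound is optimal to within a factor of four. Under the dominant energy condition it gives a black hole mass greater than $M_0/9$. For stars whose radial pressure comes only from freely escaping radiation, we find the exact infimum of the black hole mass for every $\kappa>0$. It decreases strictly with $\kappa$, and is approached by initially static, weakly gravitating stars matched to the Vaidya metric. Such stars can radiate more than $60\%$ of their mass while obeying the dominant energy condition.
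\end{abstract}

\maketitle

\section{\label{sec1}Introduction}

A basic question about gravitational collapse is how much of the star ends up in the black hole. For the dust ball of Oppenheimer and Snyder~\cite{OS}, all of it does. A real star radiates while it contracts, and the answer then depends on the stresses that resist the contraction.

The exterior metric of Vaidya~\cite{Vaidya} and the junction conditions of Santos~\cite{Santos} allow this question to be studied in exact models. De Oliveira, Santos and Kolassis~\cite{OSK} introduced a shear-free, separable model that starts from a static star. Sharma and Tikekar~\cite{ST} and Sharma and Das~\cite{SD} observed that its outcome is governed by the initial mass and radius. Das, Paul and Sharma~\cite{DPS} applied it to a family of anisotropic stars and tabulated the black hole mass against an anisotropy parameter. Mesquita and da Silva~\cite{MS} included bulk viscosity, and Govinder, Govender and Maharaj~\cite{GGM} have recently given a phase plane analysis with charge and a cosmological constant. The mass loss in such models can be extreme. One star in Ref.~\cite{DPS} retains less than $1\%$ of its mass, and the star of Banerjee, Chatterjee and Dadhich~\cite{BCD} radiates all of it. The matter is read off from a chosen metric, so these models do not tell us which outcomes are possible for a star made of baryons.

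General limits are known in special settings. Andr\'easson~\cite{And} and Karageorgis and Stalker~\cite{KS} obtained sharp bounds on the compactness of static anisotropic bodies. Frauendiener, Hoenselaers and Konrad~\cite{FHK} found the stress needed to hold a thin shell around a black hole. Ruffini and Vitagliano~\cite{RV} showed that up to half of the mass of a single thin shell can be extracted by braking its fall. Chen, Unruh, Wu and Yeom~\cite{CUWY} showed that a single thin shell without tangential stress can radiate at most half of its mass. On the other hand, Zel'dovich~\cite{Zel} found configurations of given rest mass and arbitrarily small gravitational mass. No lower bound can therefore follow from the constraint equations alone. We know of no earlier lower bound for an extended star in arbitrary motion up to the formation of a horizon.

Our aim is to obtain such a bound and to determine its dependence on the anisotropy. Theorem~1 applies to spherical collapse with shear, viscosity and any radial transport of energy allowed by our energy condition. Theorem~2 gives the best constant when the radiation streams freely.

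Sec.~\ref{sec2} contains the field equations and the conditions on the matter, and Sec.~\ref{sec3} describes the exterior. The general bound is proved in Sec.~\ref{sec4}. The free-streaming bound is proved in Sec.~\ref{sec5}, and a model that approaches it is built in Sec.~\ref{sec6}. Consequences are drawn in Sec.~\ref{sec7} and discussed in Sec.~\ref{sec8}.

\section{\label{sec2}Einstein field equations}

In geometrized units, a spherically symmetric metric and energy-momentum tensor have the form
\begin{align}
ds^2&=g_{ab}dx^adx^b+R^2d\Omega^2,\qquad a,b=0,1,\\
T_{ij}&=(\rho+p_t)V_iV_j+p_tg_{ij}+(p_r-p_t)X_iX_j+q(X_iV_j+X_jV_i).
\end{align}
Here $V^i$ is the velocity of the baryons and $X^i$ is the outward unit vector orthogonal to it. Radiation and viscous stresses are included in $\rho$, $p_r$, $p_t$ and $q$. The rest mass density is $n\ge0$, and $nV^i$ is conserved. The Misner--Sharp mass $m$ is defined by
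\begin{equation}
f=\nabla R\cdot\nabla R=1-x,\qquad x=\frac{2m}{R}.
\end{equation}
From now on vectors and derivatives refer to the two-dimensional metric $g_{ab}$. We put
\begin{equation}
S_{ab}=4\pi R^2T_{ab},\quad \sigma=-S^a{}_a=4\pi R^2(\rho-p_r),\quad \Pi=4\pi R^2p_t,\quad \hat n=4\pi R^2n,\quad j=\hat nV .
\end{equation}
The field equations and conservation laws take the standard form~\cite{MSh,Hay}
\begin{align}
\nabla_a\nabla_bR&=\frac{m}{R^2}g_{ab}-\frac1R(S_{ab}+\sigma g_{ab}),\label{E1}\\
\nabla_am&=(S_{ab}+\sigma g_{ab})\nabla^bR,\label{E2}\\
\nabla^aS_{ab}&=\frac{2\Pi}{R}\nabla_bR,\qquad \nabla_aj^a=0.\label{E3}
\end{align}
The Cayley--Hamilton theorem gives
\begin{equation}
S^{ac}(S_{cb}+\sigma g_{cb})=D\,\delta^a_b,\qquad D=(4\pi R^2)^2(\rho p_r-q^2).\label{CH}
\end{equation}
By Eqs.~(\ref{E1}), (\ref{E3}) and (\ref{CH}), the radial momentum current $Z_a=S_{ab}\nabla^bR$ satisfies
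\begin{equation}
R\,\nabla\cdot Z=2f\Pi-\tfrac12x\sigma-2D.\label{divZ}
\end{equation}

We impose two conditions on the matter.
\begin{itemize}
\item[(A)] $\sigma\ge0$, and $S(\omega,\omega)\ge0$ and $(j\cdot\omega)^2\le\sigma S(\omega,\omega)$ for every vector $\omega$.
\item[(B)] There is a constant $\kappa\ge0$ such that $\Pi\le S(e,e)+\kappa\sigma$ for every unit spacelike vector $e$.
\end{itemize}
Condition (A) says that every radially moving observer measures $0\le p_r\le\rho$, and that the energy includes the rest energy of the baryons. It holds, for example, if
\begin{equation}
0\le p_r\le\rho-n,\qquad q^2\le p_r(\rho-n),
\end{equation}
since then $\sigma\ge\hat n$ and $S-\hat nV\otimes V$ is positive semidefinite. It also holds for any gas of particles and photons (Sec.~\ref{sec7}).

Condition (B) says that every radially moving observer measures an anisotropy $p_t-p_r\le\kappa(\rho-p_r)$. The dominant energy condition implies (B) with $\kappa=1$. No lower bound on $p_t$ is needed.

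\section{\label{sec3}Exterior space-time and junction conditions}

Outside the surface $\Sigma$ of the star the metric is
\begin{equation}
ds_+^2=-\left(1-\frac{2M(u)}{R}\right)du^2-2\,du\,dR+R^2d\Omega^2 .
\end{equation}
The two regions join without a surface layer when~\cite{Santos}
\begin{equation}
M(u)=m_\Sigma,\qquad (p_r)_\Sigma=q_\Sigma.\label{junction}
\end{equation}
We assume a regular centre, and smoothness apart from finitely many hypersurfaces that carry no surface layer. Across these, $R$, $\nabla R$, $m$ and the normal components of $S$ and $j$ are continuous, so the divergence theorem applies. Let $N$ be the enclosed rest mass, which equals $M_0$ outside $\Sigma$.

We work in the future Cauchy development of a spacelike slice $\mathcal S$ that runs from the centre to infinity. On $\mathcal S$ we assume
\begin{equation}
f\ge f_0>0 .
\end{equation}
The star need not be static there. Since $R$ decreases along future ingoing light rays at $\mathcal S$, it does so ever after, by the Raychaudhuri equation and (A).

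An outgoing light cone $C$, starting at the centre or on $\mathcal S$, is called \emph{escaping} if $R\to\infty$ along it. Every cone that leaves $\Sigma$ with $R>2M$ is escaping, and $m=M(u)$ on its exterior part. If the surface reaches $R=2M$, the black hole mass $m_{bh}$ is the limiting value of $M(u)$.

By the Raychaudhuri equation, $R$ has positive derivative along an escaping cone, so $f>0$ on it. An earlier cone meets the same ingoing rays at larger radii and therefore escapes too. Hence $f>0$ throughout the past of $C$.

In this region let $\ell_+$ and $\ell_-$ be tangent to the outgoing and ingoing rays, normalized by $\ell_\pm(R)=1$. Thus $\ell_-$ is past-directed. Put $y_\pm=S(\ell_\pm,\ell_\pm)\ge0$. We have $\nabla R=\frac12f(\ell_++\ell_-)$ and $fS(\ell_+,\ell_-)=-\sigma$. Eq.~(\ref{E2}) and (A) then give
\begin{equation}
Z\cdot\ell_\pm=\tfrac12(fy_\pm-\sigma),\qquad
\ell_\pm(m)=\tfrac12(fy_\pm+\sigma),\qquad
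\ell_\pm(N)=|j\cdot\ell_\pm|\le\sqrt{\sigma y_\pm}.\label{null}
\end{equation}
It follows that
\begin{equation}
dm\ge\sqrt f\,dN\ge0\label{direct}
\end{equation}
along $\ell_\pm$, and hence along every outward spacelike direction.

\section{\label{sec4}A lower bound on the mass}

\noindent{\bf Theorem 1.} {\it Suppose that (A) and (B) hold, and let}
\begin{equation}
\delta=\min\left\{\frac14,\ \frac1{1+4\kappa},\ f_0\right\}.
\end{equation}
{\it Then, on every escaping cone,}
\begin{equation}
M(u)\ge\tfrac14\sqrt\delta\,M_0.\label{main}
\end{equation}
{\it If a black hole forms, $m_{bh}$ obeys the same bound.}
\medskip

Eq.~(\ref{direct}) is not enough to prove this, because $f$ can be arbitrarily small on late cones. We use the fact that the tangential stress cannot support matter where $f<\delta$, so that this matter crosses $C$ with inward momentum. The proof weights the momentum law with a radial multiplier, in the spirit of Morawetz~\cite{Mor}. To control self-gravity, the multiplier is built from the mass on $C$ and follows it with a lag.

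\medskip\noindent{\bf Step 1: the weight.}
Fix an escaping cone $C$, and let $\Delta m$ and $\Delta N$ be the total increments of $m$ and $N$ along it. Let $\mathcal D$ be the region swept out by the ingoing rays from $\mathcal S$ to $C$. In $\mathcal D$ write
\begin{equation}
g_{ab}dx^adx^b=-e^{2\beta}f\,dv^2+2e^{\beta}dv\,dR,
\end{equation}
with $\beta=0$ on $C$ and $v=0$ at its initial point. Then $\ell_-=\partial_R$ and $\nabla v=e^{-\beta}\ell_-$. The $\ell_-\ell_-$ component of Eq.~(\ref{E1}) is
\begin{equation}
\partial_R\beta=y_-/R.\label{beta}
\end{equation}
On $C$ write $R=r(v)$ and $2m=s(v)$. In this section a dot means $d/dv$, so that $\dot r=f/2$ and $\dot s\ge0$. Define
\begin{equation}
a(v)=\min_{0\le v'\le v}\,[\,s(v')+\nu(v-v')\,],\qquad \nu=\delta/6 .
\end{equation}
The function $a-\nu v$ is the running minimum of $s-\nu v$, and $s$ is nondecreasing. Hence $a$ is Lipschitz, $a(0)=s(0)$, and
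\begin{equation}
0\le a\le s,\qquad 0\le\dot a\le\nu,\qquad \dot a=\nu\ \text{ where }a<s,\qquad \int\dot a\,dv\le2\Delta m.\label{aprop}
\end{equation}
In $\mathcal D$ put
\begin{equation}
\xi=\frac{a(v)}R,\qquad \tilde f=1-\xi,\qquad h=\max\{0,\,1-\tilde f/\delta\}.
\end{equation}
Since $\ell_-(m)\ge0$, we have $2m(v,R)\ge s(v)\ge a(v)$, and so $\tilde f\ge f$. Therefore $h=0$ on $\mathcal S$. If $C$ starts at the centre, $h$ also vanishes for small $v$, because $\xi\le s/r\to0$. Since $a$ is bounded and $r\to\infty$, the support of $h$ is compact. Where $h>0$,
\begin{equation}
\tfrac34<\xi<1,\qquad h\le\xi,\qquad h\le1-f/\delta\le x-4\kappa f.\label{hprop}
\end{equation}

\medskip\noindent{\bf Step 2: the divergence.}
Consider the current
\begin{equation}
I=h^2j+\frac{2h}{\sqrt\delta}Z .
\end{equation}
Its divergence vanishes almost everywhere on the set $h=0$, so suppose $h>0$. Let $P=S(\nabla R,\nabla R)\ge0$. Condition (A) gives $D\ge0$, and (B) with $e=\nabla R/\sqrt f$ gives $f\Pi\le P+\kappa f\sigma$. By Eqs.~(\ref{divZ}) and (\ref{hprop}),
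\begin{equation}
R\,\nabla\cdot Z\le2P-\tfrac12h\sigma .
\end{equation}
Put $\omega=(\dot a/\xi)\nabla v$ and $\eta=\nabla R-\omega$. Then
\begin{equation}
\nabla h=-\frac{\xi}{\delta R}\,\eta,\qquad 2Z\cdot\eta=P+S(\eta,\eta)-S(\omega,\omega).
\end{equation}
Using (A) to bound $j\cdot\eta$, we obtain
\begin{equation}
R\,\nabla\cdot I\le\frac{2h\xi}{\delta}\sqrt{\sigma S(\eta,\eta)}+\frac{4hP-h^2\sigma}{\sqrt\delta}-\frac{\xi}{\delta^{3/2}}\left[P+S(\eta,\eta)-S(\omega,\omega)\right].
\end{equation}
The first term is at most $h^2\sigma/\sqrt\delta+\xi^2S(\eta,\eta)/\delta^{3/2}$, and $\xi^2\le\xi$. The coefficient of $P$ is nonpositive, since $4\delta h\le\xi$. Only the last term survives, and Eq.~(\ref{beta}) gives
\begin{equation}
\nabla\cdot I\le\frac{\xi\,S(\omega,\omega)}{\delta^{3/2}R}\le\frac{4\dot a^2}{3\delta^{3/2}}\,e^{-2\beta}\partial_R\beta .
\end{equation}
The volume element is $e^\beta dR\,dv$, and $\int e^{-\beta}\partial_R\beta\,dR\le1$ on each ingoing ray. By Eq.~(\ref{aprop}),
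\begin{equation}
\int_{\mathcal D}\nabla\cdot I\le\frac{4}{3\delta^{3/2}}\int\dot a^2dv\le\frac{8\nu\,\Delta m}{3\delta^{3/2}}=\frac49\,\frac{\Delta m}{\sqrt\delta}.\label{bulk}
\end{equation}

\medskip\noindent{\bf Step 3: the flux through the cone.}
The only boundary flux of $I$ is $-\int_CI\cdot\ell_+\,dR$. Put $H=1-h^2$ and split $dN=h^2dN+H\,dN$. Eqs.~(\ref{null}) and (\ref{bulk}) give
\begin{equation}
\Delta N\le\int_C\left[H\sqrt{\sigma y_+}+\frac h{\sqrt\delta}(fy_+-\sigma)\right]dR+\frac49\,\frac{\Delta m}{\sqrt\delta}.
\end{equation}
On $C$ we have $f\sigma y_++\frac14(fy_+-\sigma)^2=(dm/dR)^2$. By the Cauchy--Schwarz inequality, the integrand is at most $\sqrt{H^2/f+4h^2/\delta}\;dm/dR$. Define
\begin{equation}
\psi(t)=\max\left\{0,\ \frac1{\sqrt t}-\frac2{\sqrt\delta}\right\}.
\end{equation}
Since $H^2+h^2\le1$, the triangle inequality gives $\sqrt{H^2/f+4h^2/\delta}\le2/\sqrt\delta+H\psi(f)$. Hence
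\begin{equation}
\Delta N\le\left(2+\frac49\right)\frac{\Delta m}{\sqrt\delta}+\frac12\int_CH\psi(f)\,\dot s\,dv.\label{almost}
\end{equation}

\medskip\noindent{\bf Step 4: the remainder.}
All quantities are now evaluated on $C$. Let $\Psi(t)=\int_0^t\psi$. For $t\le\delta/4$ we have $\Psi+t\psi=3\sqrt t-4t/\sqrt\delta$ and $t\psi=\sqrt t-2t/\sqrt\delta$. Both are constant for larger $t$. Therefore
\begin{equation}
\Psi(t)+t\psi(t)\le\tfrac9{16}\sqrt\delta,\qquad t\psi(t)\le\tfrac18\sqrt\delta.\label{psib}
\end{equation}
Define
\begin{equation}
W(v)=\int_a^s\psi(1-s'/r)\,ds',\qquad 0\le W\le r\Psi(\tilde f).
\end{equation}
This function vanishes at $v=0$ and for large $v$. As $\psi'\le0$ and $s'<r$,
\begin{equation}
\dot W-\psi(f)\dot s+\psi(\tilde f)\dot a
=\dot r\int_a^s\psi'(1-s'/r)\,\frac{s'ds'}{r^2}
\ge\frac f2\left[\psi(\tilde f)-\psi(f)\right]
\ge-\frac{\dot a}{2\nu}f\psi(f).\label{Wdot}
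\end{equation}
The last inequality holds because the square bracket vanishes where $a=s$, while $\dot a=\nu$ elsewhere.

As a function of $\tilde f$, $H$ satisfies $H\le\min\{1,2\tilde f/\delta\}$ and $0\le dH/d\tilde f\le2/\delta$. Also $d\tilde f/dv\ge-\dot a/r$, so that $-\dot H\le2\dot a/(\delta r)$. Multiply Eq.~(\ref{Wdot}) by $H$ and integrate $H\dot W$ by parts. With Eqs.~(\ref{aprop}) and (\ref{psib}), this yields
\begin{equation}
\int_CH\psi(f)\,\dot s\,dv
\le\int_C\left\{\frac2\delta\left[\Psi(\tilde f)+\tilde f\psi(\tilde f)\right]+\frac{f\psi(f)}{2\nu}\right\}\dot a\,dv
\le\left(\frac98+\frac38\right)\frac{2\Delta m}{\sqrt\delta}.
\end{equation}
Substituting in Eq.~(\ref{almost}), we find
\begin{equation}
\Delta N\le\frac{71}{18}\,\frac{\Delta m}{\sqrt\delta}\le\frac{4\Delta m}{\sqrt\delta}.
\end{equation}
If $C$ starts at the centre, then $N=m=0$ at its initial point. If it starts on $\mathcal S$, then $N\le m/\sqrt\delta$ there, by Eq.~(\ref{direct}). In both cases Eq.~(\ref{main}) follows. \hfill$\square$

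\medskip
The Vaidya metric was used only to ensure that $m$ has a finite limit along $C$. The theorem therefore holds for any exterior obeying (A) and (B), with $M(u)$ and $M_0$ replaced by the limits of $m$ and $N$ along $C$.

\section{\label{sec5}The sharp bound for free streaming}

We call a star \emph{free-streaming}, with anisotropy at most $\kappa>0$, if everywhere
\begin{equation}
p_r=q\ge0,\qquad \rho-p_r\ge n,\qquad p_t\le\kappa(\rho-p_r).\label{fs}
\end{equation}
The matter then carries only tangential stress, and the radial pressure is that of the outgoing radiation. Conditions (A) and (B) both hold.

Let $x_*=4\kappa/(1+4\kappa)$. On $[x_*,1]$, with $f=1-x$, let $w(x)\ge0$ be the largest solution of
\begin{equation}
\frac{dw}{dx}=1-\frac{4\kappa f}{x\left(1+\sqrt{w/(w+f)}\right)},\qquad w(x_*)=0,\label{ode}
\end{equation}
and put $c(\kappa)=\sqrt{w(1)}$. The right-hand side is bounded and continuous, and is positive for $x>x_*$. Hence a largest solution exists, and $w>0$ for $x>x_*$.

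\medskip\noindent{\bf Theorem 2.} {\it (i) If a star obeys Eq.~(\ref{fs}) and $2m/R\le x_*$ on $\mathcal S$, then $M(u)\ge c(\kappa)M_0$ on every escaping cone.}

{\it (ii) For every $\epsilon>0$ there is a star obeying Eq.~(\ref{fs}) and $p_t\ge0$ that is initially static with $2m/R<\epsilon$, has a Vaidya exterior, and forms a black hole with $m_{bh}<(c(\kappa)+\epsilon)M_0$.}
\medskip

We prove (i) here and (ii) in the next section. A dot now denotes the derivative along $V$. Write
\begin{equation}
S=\sigma V\otimes V+L\,\ell_+\otimes\ell_+,\qquad V\cdot\ell_+=-\frac1\Phi,\qquad U=\dot R=\frac12\left(\Phi-\frac f\Phi\right),\label{Sfs}
\end{equation}
with $L\ge0$. Where $n>0$, put $E=\sigma/\hat n\ge1$, $\chi=\Pi/\sigma\le\kappa$ and $Y=E/\Phi$.

A null field in two dimensions satisfies $\nabla_a\ell_+^b=\alpha_a\ell_+^b$ for some $\alpha_a$. Differentiating $\ell_+(R)=1$ gives $\alpha_a=-\ell_+^b\nabla_a\nabla_bR$. By Eqs.~(\ref{E1}), (\ref{E3}) and (\ref{CH}),
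\begin{equation}
\nabla^a(S_{ab}\ell_+^b)=\frac{2\Pi}R-\frac{m\,y_+}{R^2}.
\end{equation}
Here $S_{ab}\ell_+^b=-Yj_a$, which also shows that $Y$ is continuous along each worldline. Moreover, Eq.~(\ref{E2}) gives $\dot m=-L/\Phi\le0$. Thus
\begin{equation}
2RE\,\dot Y=xY^2-4\chi E^2,\qquad 2RE\,\dot x\le\frac xY\,(fY^2-E^2).\label{Yx}
\end{equation}
Along an outgoing cone, Eq.~(\ref{null}) gives
\begin{equation}
\frac{dm}{dN}=\frac12\left(fY+\frac{E^2}Y\right).\label{dmdN}
\end{equation}

Define $\Gamma_*(x)=\sqrt{w+f}$ and $Y_*(x)=(\Gamma_*+\sqrt w)/f$, so that $2\Gamma_*=fY_*+1/Y_*$. We have $fY_*^2=1$ at $x_*$, and $fY_*^2>1$ on $(x_*,1)$. Eq.~(\ref{ode}) is equivalent to $d\Gamma_*/dx=-2\kappa/(xY_*)$. Hence $\Gamma_*$ decreases from $\sqrt{1-x_*}$ to $c(\kappa)$, and on $(x_*,1)$
\begin{equation}
\vartheta\equiv\frac{x}{Y_*}\frac{dY_*}{dx}=\frac{xY_*^2-4\kappa}{fY_*^2-1}>4\kappa.\label{theta}
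\end{equation}

We claim that $Y\ge Y_*(x)$ wherever $x>x_*$ in the past of an escaping cone. At a point with $x>x_*$ and $Y<Y_*$, Eqs.~(\ref{Yx}) and (\ref{theta}) give
\begin{equation}
2REY\,\frac{d}{d\tau}\ln\frac Y{Y_*}\ge xY^2-4\kappa E^2-\vartheta(fY^2-E^2)=(\vartheta-4\kappa)\left(E^2-\frac{Y^2}{Y_*^2}\right)>0,
\end{equation}
where $\tau$ is proper time. Follow the worldline backwards from such a point to the last time $\tau_0$ at which $x=x_*$. This time exists by the assumption on $\mathcal S$. Along the way $Y/Y_*$ stays below a constant smaller than one. Just after $\tau_0$ we therefore have $fY^2<1$, and Eq.~(\ref{Yx}) gives $\dot x<0$. This contradicts $x>x_*$ and proves the claim.

The function $fY+1/Y$ increases with $Y$ when $fY^2\ge1$. Where $x>x_*$, Eq.~(\ref{dmdN}) thus gives $dm/dN\ge\Gamma_*(x)\ge c(\kappa)$. Where $x\le x_*$, which includes $\mathcal S$, Eq.~(\ref{direct}) gives $dm\ge c(\kappa)\,dN$ as well. Integrating outwards from the centre proves (i). \hfill$\square$

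\section{\label{sec6}A toy model}

The star of Theorem~2(ii) consists of a small core and many concentric layers of finite thickness. The core collapses first, and the layers are then lowered onto it one at a time. We abbreviate $c=c(\kappa)$.

\medskip\noindent{\bf Step 1: a family of exact solutions.}
In the radiation coordinates of Bondi~\cite{Bondi},
\begin{equation}
g_{ab}dx^adx^b=-e^{2b}f\,du^2-2e^bdu\,dR,\qquad \ell_+=\partial_R,\qquad y_+=R\,\partial_Rb .
\end{equation}
Prescribe the motion $R(u,N)$ of a layer, with $\partial_NR>0$ and $\partial_uR\le0$. Starting from its inner edge, solve
\begin{equation}
\partial_Nm=\Gamma\equiv\frac12\left(\Phi+\frac f\Phi\right),\qquad \partial_Nb=\frac1{R\Phi},\qquad \Phi^2=f+2e^{-b}\partial_uR.\label{layer}
\end{equation}
The unit tangent $V$ to the curves of constant $N$ has $V\cdot\ell_+=-1/\Phi$, and the conserved density is $\hat n=\Phi/\partial_NR$. Eqs.~(\ref{layer}) and (\ref{null}) give $y_+=\hat n/\Phi^2$ and $\sigma=\hat n$. So $S-\hat nV\otimes V$ is trace-free and has no $\ell_+\ell_+$ component. Hence $S$ has the form (\ref{Sfs}) with $E=1$. The stress follows from Eq.~(\ref{Yx}), and the luminosity from the $V$ component of Eq.~(\ref{E3}):
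\begin{equation}
\chi=\frac{x+2R\dot\Phi}{4\Phi^2},\qquad \partial_N(e^{2b}L)=-\frac{2e^{2b}\chi\Phi^2U}{R}.\label{chiL}
\end{equation}
Since $p_r=q$, each edge of the layer joins a Vaidya region as in Eq.~(\ref{junction}). The function $L=-\Phi\dot m$ is continuous across the edges. If $L\ge0$ at the inner edge, Eq.~(\ref{fs}) therefore holds as soon as $0\le\chi\le\kappa$. For a layer held at rest, $\Phi=\sqrt f$ and
\begin{equation}
\chi=\frac x{4f}+\frac{L}{2f^2}.\label{rest}
\end{equation}

\medskip\noindent{\bf Step 2: a trajectory.}
Fix $\bar R$ with $4/(c\bar R)<\min\{\epsilon,x_*/2\}$. Consider worldlines in the Schwarzschild metric of unit mass, where $\Phi=U+\sqrt{U^2+f}$. Eq.~(\ref{chiL}) makes $\chi$ a continuous function of $(R,U,\dot U)$, equal to $x/(4f)$ at rest. By the computation leading to Eq.~(\ref{theta}), an infalling worldline has $\chi=\kappa'$ exactly when $U^2$ obeys the differential equation (\ref{ode}) with $\kappa'$ in place of $\kappa$.

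Take $\kappa'<\kappa$, and start such a worldline at $x'=4\kappa'/(1+4\kappa')$ with $U^2=w_0>0$. As $(\kappa',w_0)\to(\kappa,0)$, the functions $U^2(x)$ are equicontinuous, and each of their limits solves the problem (\ref{ode}). Since $w$ is the largest solution, we have $|U|<c+\epsilon/2$ at $x=1$ for all $(\kappa',w_0)$ close enough to $(\kappa,0)$.

Fix such a $\kappa'$ with $x'>2/\bar R$. As $w_0\to0$, both $U$ and $\dot U$ tend to zero at $x'$. For small $w_0$ the worldline can thus be joined smoothly to a slow descent from rest at $\bar R$, on which $\chi$ stays close to $x/(4f)\le\kappa'$. We obtain a smooth trajectory $\mathcal R(u)$ with $0<\chi<\kappa$. It equals $\bar R$ for $u\le0$ and decreases to $2$ as $u\to\infty$. Along it, $\Gamma$ and $|U|$ tend to a common positive limit smaller than $c+\epsilon/2$.

\medskip\noindent{\bf Step 3: one layer.}
Around the Schwarzschild region of unit mass, place a layer of small rest mass $\mu$ with
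\begin{equation}
R=\mathcal R(u-z)+\mu^2z,\qquad 0\le z\le1,\quad u\le u_1 ,
\end{equation}
where $\mu z$ is the rest mass counted from the inner edge. Written in terms of $z$, Eq.~(\ref{layer}) depends smoothly on $\mu$ and has the solution $m=1$, $b=0$ at $\mu=0$. For fixed large $u_1$ and small $\mu$ we therefore have $0<\chi<\kappa$ and $0\le L=O(\mu)$. On the cone $u=u_1$ we also have $\Gamma<c+\epsilon$, while $\Gamma\ge c$ by Sec.~\ref{sec5}. The mass outside the layer on that cone is then $1+\theta$, with
\begin{equation}
c\mu\le\theta<(c+\epsilon)\mu.\label{gain}
\end{equation}

To the future of this cone we continue the layer as Lema\^itre--Tolman--Bondi dust, with the same $m(z)$ and $\Gamma(z)$:
\begin{equation}
g_{ab}dx^adx^b=-dt^2+\frac{J^2}{\Gamma^2}dz^2,\qquad J=\partial_zR,\qquad U=\partial_tR=-\sqrt{\Gamma^2-1+2m/R}.
\end{equation}
We identify the cone with the curve $t=t_1(z)$, where $t_1'=\Phi^{-1}\partial_zR|_u$. Then $J=\Gamma t_1'$ on this curve, so it is null. The quantities $R$, $m$, $V$ and $\hat n$ are continuous across it. Only $L$ and $p_t$ jump, and there is no surface layer.

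It remains to exclude shell crossing outside the horizon. We have
\begin{equation}
U\,\partial_tJ=\Gamma\,\partial_z\Gamma+\frac{\partial_zm}{R}-\frac{mJ}{R^2}.
\end{equation}
At $\mu=0$ the initial value of $J$ is $\Gamma|U|$. As $u_1\to\infty$, this value and $|U|$ stay bounded away from zero, $\partial_z\Gamma$ stays bounded, and the proper time left before $R=2$ tends to zero. So for large $u_1$, $J$ remains positive until every shell is strictly inside $R=2$. By continuity, for small $\mu$ every shell enters $R<2m$ with $J>0$. The layer leaves behind a Schwarzschild exterior of mass $1+\theta$.

\medskip\noindent{\bf Step 4: the star.}
The core is the static uniform ball of Florides~\cite{Flo}, with unit mass, radius $\bar R/2$, $\rho=n$, $p_r=0$ and $\chi=x/(4f)$. Put $m_i=(1+\theta)^i$. For $i=0,\dots,K-1$, let layer $i$ be the layer of Step~3 with all lengths and masses multiplied by $m_i$. Initially it is held at rest in $m_i\bar R\le R\le m_i(\bar R+\mu^2)$.

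For small $\mu$ these intervals are disjoint, by Eq.~(\ref{gain}). The mass enclosed by layer $i$ is at most
\begin{equation}
1+\mu\sum_{l\le i}m_l=1+\frac\mu\theta(m_{i+1}-1)\le\frac{2m_i}c .
\end{equation}
Hence $x\le4/(c\bar R)$ in the initial star and in every layer that is still at rest.

On a static slice, remove the stress in the core, which then collapses as in Ref.~\cite{OS}. Next lower the layers in order. Each one starts after the radiation from its predecessor has passed it, and after the advanced time at which the matter below it entered the horizon. The region inside layer $i$ is then Schwarzschild of mass $m_i$, so Step~3 applies.

Outside the emitting layer, $e^{2b}L$ is constant on each cone and $b$ is nondecreasing. The waiting layers therefore receive $L=O(\mu)$, uniformly in $K$. By Eq.~(\ref{rest}), they have $0<\chi<\kappa$ for small $\mu$. The final black hole has mass $m_K$, and
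\begin{equation}
\frac{m_{bh}}{M_0}\le\frac{1+\theta\sum_{i<K}m_i}{\mu\sum_{i<K}m_i}\longrightarrow\frac\theta\mu<c+\epsilon\qquad(K\to\infty).
\end{equation}
A large finite $K$ proves Theorem~2(ii). \hfill$\square$

\medskip
By Eq.~(\ref{direct}), the initial mass of this star is at least $\sqrt{1-\epsilon}\,M_0$. The deficit in $m_{bh}$ is therefore radiated during the collapse.

\section{\label{sec7}Physical analysis}

{\bf Case I: free streaming.} The right-hand side of Eq.~(\ref{ode}) increases with $w$ and decreases with $\kappa$, while $x_*$ increases with $\kappa$. Hence $c(\kappa)$ is strictly decreasing. The factor in parentheses in Eq.~(\ref{ode}) lies between $1$ and $2$. Integration gives $c_-\le c(\kappa)\le c_+<(1+4\kappa)^{-1/2}$, where
\begin{equation}
c_-^2=1-4\kappa\ln\left(1+\frac1{4\kappa}\right),\qquad c_+^2=\frac12\left(c_-^2+\frac1{1+4\kappa}\right).\label{cpm}
\end{equation}
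For small $\kappa$, the largest efficiency $1-c$ is of order $\kappa\ln(1/\kappa)$. Some values of these expressions are listed in Table~\ref{tab1}.

\begin{table}[h]
\caption{\label{tab1}Bounds (\ref{cpm}) on the infimum $c(\kappa)$ of $m_{bh}/M_0$ for free streaming, rounded outwards.}
\begin{tabular}{c|cccc}
$\kappa$ & $0.01$ & $0.1$ & $0.5$ & $1$\\ \hline
$c_-$ & 0.932 & 0.706 & 0.434 & 0.327\\
$c_+$ & 0.957 & 0.779 & 0.512 & 0.393\\ \hline
\end{tabular}
\end{table}

{\bf Case II: general stresses.} Let $\kappa\ge3/4$, and consider all stars that obey (A) and (B) and start with $2m/R\le x_*$. The two theorems give
\begin{equation}
\frac1{4\sqrt{1+4\kappa}}\le\inf\frac{m_{bh}}{M_0}<\frac1{\sqrt{1+4\kappa}} .
\end{equation}
The power of $\kappa$ in Theorem~1 is thus optimal.

{\bf Case III: the dominant energy condition.} Suppose that (A) and the dominant energy condition hold, with $2m/R\le4/5$ initially. Then
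\begin{equation}
M(u)\ge\frac{M_0}{4\sqrt5}>\frac{M_0}9.\label{ninth}
\end{equation}
The stars of Sec.~\ref{sec6} with $\kappa=1$ obey these conditions. By Table~\ref{tab1}, they can radiate more than $60\%$ of their initial mass. The limit of one half for a single shell~\cite{RV,CUWY} therefore does not extend to stars.

{\bf Case IV: gases and causal fluids.} Consider particles and photons whose collisions conserve rest mass. Let $\langle\cdot\rangle$ denote the invariant momentum integral against the distribution function, summed over species. With particle mass $\mathsf m$, momentum $k$ and transverse momentum $k_\perp$,
\begin{equation}
\rho-p_r=\langle\mathsf m^2+k_\perp^2\rangle,\quad 2p_t=\langle k_\perp^2\rangle,\quad T(\omega,\omega)=\langle(k\cdot\omega)^2\rangle,\quad nV\cdot\omega=\langle\mathsf m\,k\cdot\omega\rangle .
\end{equation}
Condition (A) follows from the Cauchy--Schwarz inequality, as does the related inequality of Taub~\cite{Taub}. Condition (B) holds with $\kappa=1/2$. If $2m/R\le3/4$ initially, then $M(u)\ge M_0/8$, whatever the opacities may be.

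For a barotropic fluid with $0\le dp/d\rho\le1$, the relation $dn/n=d\rho/(\rho+p)$ shows that $(\rho^2-p^2)/n^2$ is nondecreasing. If this ratio tends to $1$ at low density, then $\rho(\rho-p)\ge n^2/2$. So (A) holds with $n/\sqrt2$ in place of $n$, and (B) holds with $\kappa=0$. Both conditions are preserved when components are added. A mixture of such fluids and radiation thus obeys $M(u)\ge M_0/(8\sqrt2)$, for the same initial compactness.

{\bf Case V: separable models.} In the model of Refs.~\cite{OSK,DPS}, a static star of mass $M_{\rm in}$ and areal radius $R_{\rm in}$ leaves a black hole of mass $m_{bh}=2M_{\rm in}^2/R_{\rm in}$. Suppose that the star is bound, so that $M_{\rm in}\le M_0$, and that initially $2m/R<4/5$ throughout. If $2M_{\rm in}/R_{\rm in}\le1/9$, then Eq.~(\ref{ninth}) fails. Whatever the static interior and its anisotropy, the model must then violate (A) or the dominant energy condition outside the horizon. This applies to the $5M_\odot$ star in Table~II of Ref.~\cite{DPS}, for which $m_{bh}\approx0.03M_\odot$. Complete evaporation, as in Ref.~\cite{BCD}, is incompatible with (A) and (B) for every finite $\kappa$ when $M_0>0$.

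\section{\label{sec8}Discussions}

We have shown that a bound on the anisotropy forces a fixed fraction of the rest mass to remain in a collapsing star. Tangential stress allows matter to descend slowly and to radiate its binding energy, but only down to $2m/R=4\kappa/(1+4\kappa)$. Beyond that point the matter gains inward momentum and carries energy into the hole. Theorem~1 shows that radial pressure, heat transport and self-gravity can lower the resulting mass by at most a constant factor. Radial tension, which is how ropes extract energy close to a horizon~\cite{Brown}, is excluded by (A). Electrically charged stars are not covered for the same reason.

The constant $c(\kappa)$ is exact for free streaming. We do not claim that the factor $1/4$ in Theorem~1 is optimal, and that theorem does not distinguish between values of $\kappa$ below $3/4$. Under the dominant energy condition the best general constant lies between $0.111$ and $0.393$, and its value remains open. The stresses in the toy model are prescribed, as in the separable models, so a particular equation of state may be much less efficient. Our bounds concern the mass alone. The time of horizon formation and the temperature depend on further properties of the matter.

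\begin{thebibliography}{99}
\bibitem{OS} J. R. Oppenheimer and H. Snyder, Phys. Rev. {\bf 56}, 455 (1939).
\bibitem{Vaidya} P. C. Vaidya, Proc. Indian Acad. Sci. A {\bf 33}, 264 (1951).
\bibitem{Santos} N. O. Santos, Mon. Not. R. Astron. Soc. {\bf 216}, 403 (1985).
\bibitem{OSK} A. K. G. de Oliveira, N. O. Santos and C. A. Kolassis, Mon. Not. R. Astron. Soc. {\bf 216}, 1001 (1985); W. B. Bonnor, A. K. G. de Oliveira and N. O. Santos, Phys. Rep. {\bf 181}, 269 (1989).
\bibitem{ST} R. Sharma and R. Tikekar, arXiv:1206.6012.
\bibitem{SD} R. Sharma and S. Das, arXiv:1304.7765.
\bibitem{DPS} S. Das, B. C. Paul and R. Sharma, {\it Gravitational collapse of anisotropic stars}, arXiv:2012.14084.
\bibitem{MS} A. C. Mesquita and M. F. A. da Silva, Gen. Relativ. Gravit. {\bf 55}, 58 (2023).
\bibitem{GGM} K. S. Govinder, M. Govender and S. D. Maharaj, arXiv:2609.02655.
\bibitem{BCD} A. Banerjee, S. Chatterjee and N. Dadhich, Mod. Phys. Lett. A {\bf 17}, 2335 (2002).
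\bibitem{And} H. Andr\'easson, J. Differential Equations {\bf 245}, 2243 (2008).
\bibitem{KS} P. Karageorgis and J. G. Stalker, Class. Quantum Grav. {\bf 25}, 195021 (2008).
\bibitem{FHK} J. Frauendiener, C. Hoenselaers and W. Konrad, Class. Quantum Grav. {\bf 7}, 585 (1990).
\bibitem{RV} R. Ruffini and L. Vitagliano, arXiv:astro-ph/0212376.
\bibitem{CUWY} P. Chen, W. G. Unruh, C.-H. Wu and D.-H. Yeom, arXiv:1710.01533.
\bibitem{Zel} Ya. B. Zel'dovich, Sov. Phys. JETP {\bf 15}, 446 (1962).
\bibitem{MSh} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).
\bibitem{Hay} S. A. Hayward, Class. Quantum Grav. {\bf 15}, 3147 (1998).
\bibitem{Mor} C. S. Morawetz, Proc. R. Soc. Lond. A {\bf 306}, 291 (1968).
\bibitem{Bondi} H. Bondi, Proc. R. Soc. Lond. A {\bf 281}, 39 (1964).
\bibitem{Flo} P. S. Florides, Proc. R. Soc. Lond. A {\bf 337}, 529 (1974).
\bibitem{Taub} A. H. Taub, Phys. Rev. {\bf 74}, 328 (1948).
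\bibitem{Brown} A. R. Brown, Phys. Rev. Lett. {\bf 111}, 211301 (2013).
\end{thebibliography}

\end{document}
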